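\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Representing equivalence classes within a constant number of words of optimal space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An equivalence relation on $n$ elements is to be stored so that, once the
elements are given distinct labels from a set of size $n$, we can tell from two
labels whether their elements are equivalent. This takes at least
$\lg p(n)=\pi\sqrt{2n/3}\,\lg e-\lg n+O(1)$ bits, where $p(n)$ is the number of
partitions of the integer $n$. The best previous structure with constant query
time is within a constant factor of this bound. We remove the factor, in two
models.
\begin{itemize}
\item In the cell probe model, $\lg p(n)+O(\lg n)$ bits suffice for queries that
make $O(1)$ probes. This is optimal up to a constant number of words.
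\item In the standard word RAM, for any fixed $\epsilon>0$,
$\lg p(n)+O(n^{\epsilon})$ bits suffice for queries in $O(1)$ time. This bound
includes all tables, and the structure is built deterministically in polynomial
time.
\end{itemize}
All bounds hold in the worst case. Along the way, we show how to store one element
from each of a sequence of sets unknown to the decoder, with constant access cost
and $O(\lg n)$ bits of overhead in all.
\end{abstract}

\section{Introduction and Motivation}

We study a problem of Lewenstein, Munro and Raman~\cite{LMR}. We are given $n$
elements divided into equivalence classes, for instance the vertices of a graph
divided into components. We may give the elements distinct labels from
$\{0,\dots,n-1\}$ in any way we like. We then build a data structure for the
\emph{equivalence query}, which asks whether two labels belong to the same class.
Different multisets of class sizes need different representations, so at least
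$\lg p(n)$ bits are required.\footnote{We write $\lg$ for $\log_2$,
$\ell=\lceil\lg n\rceil$, and $[m]=\{0,\dots,m-1\}$. We assume that $n$ is large.}
By the formula of Hardy and Ramanujan~\cite{HR},
\[
\lg p(n)=\Lambda-\lg n+O(1),\qquad\text{where }\Lambda=\pi\sqrt{2n/3}\,\lg e .
\]

The structures of~\cite{LMR} take $O(\sqrt n)$ bits with query time $O(\lg n)$,
or $O(\sqrt n\lg n)$ bits with constant query time. El-Zein, Lewenstein, Munro,
Raman and Chan~\cite{ELMRC} later achieved $O(\sqrt n)$ bits and constant time
together. To our knowledge this is the best known result, and it leaves open
whether even $(1+o(1))\lg p(n)$ bits allow constant time.

The natural way to label is to lay the classes end to end and locate a label by
prefix sums. This meets an obstacle: prefix sums of an $m$-bit vector in $O(1)$
probes require $m/\lg^{O(1)}m$ redundant bits~\cite{PV}. We instead give each
small block of the partition a range of labels that is essentially fixed in
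advance. A block does not use all of its labels, and no label may be wasted. Our
main idea is to let the spare labels fill the Durfee square of the partition.
The columns of this square are interchangeable, so a spare label can find its
class without knowing how many spare labels precede it.

Section~\ref{rep} sets up the representation. Section~\ref{probe} gives a
structure of $\lg p(n)+O(\lg n)$ bits in the cell probe model. There we count only
reads of words of $\Theta(\lg n)$ bits, and the query algorithm may depend
arbitrarily on $n$. Section~\ref{ram} gives a structure of
$\lg p(n)+O(n^\epsilon)$ bits in the word RAM, with the same word size and the
usual arithmetic operations, and with every table counted. Section~\ref{concl}
says what remains open.

The storage layer of Section~\ref{ram} follows the dictionary of Hu, Liang, Yu,
Zhang and Zhou~\cite{HLYZZ}, which builds
on~\cite{Pat,DPT,Yu}. We adapt it to a distribution that changes from block to
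block, and we prove the versions of their tools that we need.

\section{Representing the Partition}
\label{rep}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the class sizes, and let $d\le\sqrt n$ be
the largest index with $\lambda_d\ge d$. Call the first $d$ classes \emph{long}
and number them $0,\dots,d-1$. The other classes are \emph{short}, and have size
at most $d$. Set aside $d$ elements of each long class; these $d^2$ elements are
the (Durfee) \emph{square}. The other elements of the long classes split into
\emph{columns}, where a column of size $i$ has one element from each of the long
classes $0,\dots,i-1$.

For each $1\le i\le d$ we have two \emph{items} of size $i$. One consists of the
columns of size $i$, and the other of the short classes of size $i$. The number
of these columns or classes is the \emph{multiplicity} of the item. The
\emph{mass} of a set of items is the number of elements in them. The total mass
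is $n-d^2$.

Our structures compute a bijection from the labels to the elements, and return a
name for the class of the element. A query compares two names. A long class is
named by its number, which is the position of the element in its column. A short
class is named by its item and its index within the item. Neither name depends
on any other item.

Let $D=\sqrt{6n}\,(\ln2)/\pi$ and $q=2^{-1/D}$. Then $n/D=\Lambda/2$ and
$3.42D^2<n<3.43D^2$. As is usual for random partitions~\cite{Fri}, we compare the
multiplicities with independent geometric variables, giving multiplicity $m$ of
an item of size $i$ the probability $(1-q^i)q^{im}$. This is only an accounting
device; the input is arbitrary. The \emph{cost} of the item is
\[
-\lg\bigl((1-q^i)q^{im}\bigr)=\zeta_i+im/D,\qquad\text{where }\zeta_i=-\lg(1-q^i).
\]
Let $I$ be the total cost of the $2d$ items.

\begin{lemma}\label{cost}
$I\le\Lambda$. If $|d-D|>D/20$, then $I\le\Lambda-\Omega(D)$.
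\end{lemma}
\begin{proof}
Let $t_j=q^{j^2}\prod_{i\le j}(1-q^i)^{-2}$, so that $I=\lg t_d+n/D$. Applying
the decomposition above to the partitions of all integers gives
$\sum_jt_j=\prod_{i\ge1}(1-q^i)^{-1}$. The natural logarithm of this product is
\[
\sum_{k\ge1}\frac1{k(q^{-k}-1)}\le\sum_{k\ge1}\frac1{k^2\ln(1/q)}=\pi\sqrt{n/6}.
\]
Hence $\lg t_j\le\Lambda/2$ for all $j$, which gives the first claim. For the
second, note that $t_j/t_{j-1}=q^{-1}(2^{j/D}-1)^{-2}$. This ratio is
$1+\Omega(1)$ for $j\le39D/40$ and $1-\Omega(1)$ for $j\ge41D/40$. \qed
\end{proof}

In place of predecessor search we use Walker's alias method~\cite{Wal}.

\begin{lemma}\label{alias}
Given nonnegative integers $T_1,\dots,T_k$ with sum $T$, where $k,T\le n^{O(1)}$,
a table of $O(k)$ words computes in constant time a bijection from $[T]$ to the
pairs $(j,o)$ with $o\in[T_j]$.
\end{lemma}
\begin{proof}
View the pairs as $k$ piles, and let $L=\lfloor T/k\rfloor$. Remove $T\bmod k$
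pairs from the tops of the piles and list them explicitly. Fill $k$ bins of size
$L$ as follows. While $j>1$ piles remain, their total size is $jL$. Put the
smallest pile into a bin, discard that pile, and complete the bin from the top of
the largest. The last pile fills the last bin. Each bin holds at most two
intervals of pairs, and $x<kL$ is looked up in bin $\lfloor x/L\rfloor$. \qed
\end{proof}

\section{Structure using $\lg p(n)+O(\lg n)$ bits}
\label{probe}

\subsection{Storing a Sequence of Choices}

We first show how to store many short codes of different, fractional lengths
without any pointers to them. Encoding a sequence of choices jointly is also the
theme of~\cite{LSWZ}, where the decoder is told the densities of the sets. Here it
is not.

\begin{lemma}\label{choice}
Let $c\ge3$ be a constant, $N\le n$ and $Q\le n^c$. There is a decoder making
$O(1)$ probes with the following property. For any sets
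$A_0,\dots,A_{N-1}\subseteq[Q]$ with $1\le|A_u|\le Q/n$, there is a string of
$\sum_u\lg(Q/|A_u|)+O(\ell)$ bits from which the decoder, given $u$, returns an
element of $A_u$.
\end{lemma}
\begin{proof}
Let $J_u=\lg(Q/|A_u|)$, $J=\sum_uJ_u$ and $\kappa=\lceil c\lg n\rceil$. We use
$M=\lceil J/\kappa\rceil$ cells of $\kappa$ bits. As $\lg n\le J_u\le\kappa$, we
have $M\le N=O(M)$. Assign $u$ to cell $u\bmod M$, and let the \emph{load} of a
cell be the sum of the $J_u$ assigned to it. Any two loads are within a constant
factor $c'$ of each other.

Put $\eta^2=1/(3c')$. For every $M$ there is a regular graph on the $M$ cells,
with loops allowed and degree bounded in terms of $\eta$ alone, whose nontrivial
normalized eigenvalues are at most $\eta$ in absolute value (see~\cite{Alon}; for
bounded $M$ take the complete graph with loops). By the expander mixing lemma, if
no edge joins $S$ to $T$, then $|S||T|\le\eta^2(M-|S|)(M-|T|)$.

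For a set $E$ of $\alpha M$ cells, let $S$ be the set of cells whose neighbors
all lie in $E$, and let $J(E)=\beta J$ be the load of $S$. If $\alpha<1$, take $T$
to be the complement of $E$ to get
\[
\frac{\beta}{1-\beta}\le c'\frac{|S|}{M-|S|}\le\frac{\alpha}{3(1-\alpha)} .
\]
So $\beta\le\alpha/(3-2\alpha)\le\alpha-\frac13\min(\alpha,1-\alpha)$, which also
holds for $\alpha=1$. Since $J\le\kappa M$,
\begin{equation}\label{expand}
J(E)\le\kappa|E|-\tfrac{\kappa}{3}\min(|E|,M-|E|).
\end{equation}

On input $u$, the decoder reads the neighbors of cell $u\bmod M$ and applies a
function $h_u$ with values in $[Q]$. Choose the $h_u$ independently and uniformly
at random. Let $X$ be the number of memory contents on which every $u$ is decoded
into $A_u$. Then $\mathbb EX=2^{\kappa M-J}$. Two memory contents that agree
exactly on $E$ both succeed with probability $2^{-2J+J(E)}$, and there are at most
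$2^{2\kappa M-\kappa|E|}$ such ordered pairs. By~(\ref{expand}) and
$2^{\kappa/3}\ge M$,
\[
\frac{\mathbb EX^2}{(\mathbb EX)^2}\le\sum_E2^{J(E)-\kappa|E|}
\le2\,(1+2^{-\kappa/3})^M<6 .
\]
By Cauchy--Schwarz, $X>0$ with probability at least $1/6$.

We remove the randomness by Newman's argument~\cite{New}. Draw $4QN$ independent
families $(h_u)$. They all fail on a given sequence of sets with probability less
than $2^{-QN}$, and there are at most $2^{QN}$ sequences. So some list of $4QN$
families serves every sequence, and we build it into the decoder. The string
consists of $M$, the index of a successful family, and the $M$ cells. \qed
\end{proof}

\subsection{Blocks and the Overflow List}

Let $B=C\ell$, where $C$ is a sufficiently large integer constant. Fix an order
of the items, and call a set of consecutive items a \emph{run}. The \emph{tilted
cost} of an item is its cost computed with $1.01D$ in place of $D$. The following
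structure, the \emph{list}, loses a small constant factor. We use it only where
there is space to spare.

\begin{lemma}\label{list}
Suppose that $k$ disjoint runs have total mass $T$. Charge each run either its cost
or its tilted cost, and let $J$ be the total. Then a bijection from $[T]$ to
their elements can be evaluated with $O(1)$ probes to a structure of
$(1+c_0/C)J+c_0(k+1)\ell$ bits, where $c_0$ does not depend on $C$.
\end{lemma}
\begin{proof}
Cut each run greedily into pieces that either have charge at most $B$ or are
single items. Two consecutive pieces of a run have total charge above $B$, so there
are at most $k+2J/B$ pieces. A single item is stored explicitly. The contents of
any other piece, of charge $j$, have probability $2^{-j}$ under the distribution
used for the charge. So their rank in order of decreasing probability fits in
$\lceil j\rceil\le B$ bits, and we store it. For each piece we also keep its
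endpoints, its kind of charge, and the position and length of its code. Finally,
we apply Lemma~\ref{alias} to the masses of the pieces. \qed
\end{proof}

If $|d-D|>D/20$, we put all items in the list as a single run. The last $d^2$
labels go to the square, with label $x$ in long class $x\bmod d$. By
Lemma~\ref{cost} this takes at most $\Lambda$ bits when $C$ is large. So assume for
the rest of this section that $|d-D|\le D/20$.

\begin{lemma}\label{blocks}
The items can be ordered and cut into $N=\lceil2d/B\rceil$ runs, called
\emph{blocks}, of between $B/2$ and $B$ items, in a way that depends only on $n$
and $d$ and such that in each block
\begin{enumerate}
\item the sum of the $\zeta_i$ is at most $6B$, and
\item under the geometric distribution, the mass falls in any given residue class
modulo $d$ with probability at most $(1+1/n)/d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the items at random and cut as evenly as possible. By Maclaurin's
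inequality, the expected product of a nonnegative function over a block of $k$
items is at most the $k$-th power of its mean over all items.

The function $2^{\zeta_i/2}\le\sqrt{3D/i}$ has mean at most $4$. So a block
violates the first property with probability at most $4^B/8^B=2^{-B}$.

For $0<f<d$, the $f$-th Fourier coefficient of the mass of an item of size $i$
has modulus $\phi_i(f)=(1-q^i)/|1-q^i\theta^{fi}|\le1$, where $\theta$ is the
primitive $d$-th root of unity with argument $2\pi/d$. As $i$ runs from $1$ to
$d$, the power $\theta^{fi}$ is uniform on the $k$-th roots of unity for some
$k\ge2$. So its real part is at most $0$ for at least a third of the $i$, and for
these $\phi_i(f)\le1-q^i\le0.52$. Thus $\phi_i(f)$ has mean at most $0.84$. The
sum of $\prod_i\phi_i(f)$ over all blocks and all $f\ne0$ therefore has expectation
at most $Nd\cdot0.84^{B/2}\le n^{-2}$. With probability at least $1-1/n$ this sum
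is at most $1/n$, and then Fourier inversion gives the second property. \qed
\end{proof}

Let $\tau=1.05BD/\ln2$. A block is \emph{heavy} if its mass exceeds $\tau$, and
\emph{light} otherwise. Consider a heavy block of mass $T$, cost $J$ and tilted
cost $J'$. By the concavity of $1-2^{-x}$, tilting raises each $\zeta_i$ by at most
$\lg1.01\le0.01/\ln2$. Hence
\begin{equation}\label{tilt}
J'\le J+\frac{0.01B}{\ln2}-\Bigl(1-\frac1{1.01}\Bigr)\frac TD\le J-\frac{T}{3000D}.
\end{equation}
Also $B\le T/D$, and so $J\le7T/D$. For large $C$, the space that this block takes
in the list is therefore
\begin{equation}\label{save}
(1+c_0/C)J'+c_0\ell\le J-\frac{T}{4000D}\le J-2\ell .
\end{equation}

Let $H$ be the total mass of the heavy blocks. If $H\ge n/100$, we put every block
in the list, tilting the heavy ones, and label the square as before.
By~(\ref{tilt}) the total charge is at most $\Lambda-\Omega(D)$, with a constant
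independent of $C$, while $N\ell=O(D/C)$. So again $\Lambda$ bits suffice. It
remains to treat the main case, $H<n/100$.

\subsection{The Main Structure}

Number the blocks $0,\dots,N-1$. Let $T_u$ be the mass of block $u$ if it is
light, and $0$ if it is heavy. Let $y_u=(T_0+\dots+T_{u-1})\bmod d$. The structure
consists of
\begin{itemize}
\item the list of the heavy blocks, tilted, and
\item for each $u$, the value $y_{u+1}$, together with either the contents of block
$u$ or a mark saying that it is heavy.
\end{itemize}
The $y_u$ take essentially no extra space. By Lemma~\ref{blocks}, the residue of
the mass of a block is almost uniform, so knowing it shortens the code of the
block by the $\lg d$ bits needed to store it.

To be precise, let $\mu_u(X)$ be the probability of contents $X$ for block $u$.
Light contents satisfy $2^{-8B}\le\mu_u(X)\le0.52^{B/2}$, so there are at most
$2^{8B}$ of them. Let $Q'=n2^{8B}$. For each block $u$ and residue $r$, fix
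disjoint subsets of $[Q']$ as follows. One, of size $Q'/n$, stands for the mark.
For each light $X$ whose mass is $r$ modulo $d$, one of size
$\lceil(1-3/n)\,d\,\mu_u(X)Q'\rceil$ stands for $X$. They fit, since their total
size is at most
\[
Q'/n+(1-3/n)(1+1/n)Q'+2^{8B}\le Q' .
\]
Let $A_u\subseteq[d]\times[Q']$ be the product of $\{y_{u+1}\}$ with the subset
that stands for block $u$ when $r\equiv y_{u+1}-y_u$. Its density is $1/(dn)$ for a
heavy block, and lies between $(1-3/n)\mu_u(X)$ and $1/n$ for a light one. We store
these sets by Lemma~\ref{choice}. An element of $A_{u-1}$ gives $y_u$ (with
$y_0=0$), and an element of $A_u$ then gives $y_{u+1}$ and the contents or the mark.

A light block takes its cost plus $O(1/n)$ bits. A heavy block takes at most
$2\ell$ bits here, which is paid for by~(\ref{save}). With a header of $O(1)$
words, the total is $I+O(\ell)\le\Lambda+O(\ell)$ bits.

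\medskip\noindent
{\bf Implementing the equivalence query.}
Let $L$ be the multiple of $d$ with $\tau+d\le L<\tau+2d$. Block $u$ owns the
labels $x$ with
\[
uL+y_u\le x<(u+1)L+y_{u+1}.
\]
Their number exceeds $\tau$ and is congruent to $T_u$ modulo $d$. The first $T_u$
of them go to the elements of the block, in a fixed order. The rest are
\emph{spare}, and form an interval whose length is a multiple of $d$. Together the
blocks own the first $R=NL+y_N$ labels, and
\[
R\le(1+o(1))\,2d\tau/B\le3.19D^2<0.94n .
\]
So $R+H<n$. The next $H$ labels go to the list, and all later labels are spare.

A spare label $x$ goes to the square, in long class $x\bmod d$. Exactly $n-d^2$
labels are not spare, so $d^2$ are. It follows that the last interval of spare
labels, like the others, has length a multiple of $d$. Hence each long class
receives exactly $d$ spare labels, and the labeling is a bijection.

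A label $x<R$ is owned by block $\lfloor x/L\rfloor$ or the one before it, and we
decode both. Other labels need only the header and the list. So we find the name
of the class of any label with $O(1)$ probes. This proves

\begin{theorem}\label{main}
Every equivalence relation on $n$ elements can be labeled from $[n]$ and stored in
$\lg p(n)+O(\lg n)$ bits, so that an equivalence query makes $O(1)$ probes in the
worst case. At least $\lg p(n)$ bits are necessary for any number of probes.
\end{theorem}

Each step of the query is a function of $O(1)$ words. So the query also runs in
constant time on a word RAM that has a table of polynomial size depending only on
$n$.

\section{Structure for the Word RAM}
\label{ram}

We now count the tables too. Fix $\epsilon>0$, and call a quantity \emph{small} if
it is at most $n^\epsilon\ell^{O(1)}$. Let $\delta=2^{-4\ell}$. Real parameters are
held in fixed point with $O(\ell)$ bits.

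Suppose that a function on a bounded interval has its derivatives of each fixed
order bounded by $\ell^{O(1)}$. Then it can be evaluated to within $n^{-c}$, for any
constant $c$, in constant time with a small table: we store Taylor polynomials of
constant degree on a grid of spacing $n^{-\epsilon}$. The most significant bit of
a word can be found in constant time~\cite{FW}, so this also gives us $2^x$ and
$\lg x$.

\subsection{Changing Base and Retrieval}

For real $s$, a \emph{number of size $s$} is an integer $x$ with $0\le x<2^s$. The
next lemma is a form of the local change of base of Dodis, P\u{a}tra\c{s}cu and
Thorup~\cite{DPT}. Indices are taken cyclically.

\begin{lemma}\label{chain}
For $1\le j\le m$, let $e_j,s_j,t_j=O(\ell)$ satisfy $e_j\ge5\ell$,
$s_j\ge e_j+5\ell$ and $t_j\ge s_j+e_{j+1}-e_j+\delta$. Then numbers $x_j$ of size
$s_j$ can be encoded as numbers $y_j$ of size $t_j$, so that $x_j$ is computed in
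constant time from $y_{j-1},y_j,e_j,e_{j+1}$.
\end{lemma}
\begin{proof}
Compute from $e_j$ an integer $a_j=(1\pm\delta/10)2^{e_j}$, and put
$y_j=a_{j+1}\lfloor x_j/a_j\rfloor+(x_{j+1}\bmod a_{j+1})$. Then
$y_j<a_{j+1}(2^{s_j}/a_j+1)\le2^{t_j}$, and
$x_j=a_j\lfloor y_j/a_{j+1}\rfloor+(y_{j-1}\bmod a_j)$. \qed
\end{proof}

In particular, let $12\ell\le\lg P=O(\ell)$ and $m\le n^2$. Then $m$ elements of
$[P]$ can be stored in $m\lg P+O(1)$ bits, and can themselves store
$m\lg P-O(1)$ bits, with constant access time in both cases. For the first, take
$\gamma\in[\lg P+\delta,\lg P+2\delta]$,
$t_j=\lceil j\gamma\rceil-\lceil(j-1)\gamma\rceil$ and
$e_j=5\ell+\lceil(j-1)\gamma\rceil-(j-1)\gamma$. For the second, take
$\gamma\in[\lg P-2\delta,\lg P-\delta]$,
$s_j=\lfloor j\gamma\rfloor-\lfloor(j-1)\gamma\rfloor$ and
$e_j=5\ell+(j-1)\gamma-\lfloor(j-1)\gamma\rfloor$.

Next is a version of the augmented retrieval of~\cite{HLYZZ}. Their idea is to make
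a linear system sparse with the help of an array that must be stored anyway. We
apply it to the fast Fourier transform, which makes the construction
deterministic.

\begin{lemma}\label{retr}
Let $P$ be a prime with $12\ell\le\lg P=O(\ell)$, and let $2\le2^\nu\le n$. Suppose
that $L$ of the keys in $[2^\nu]$ have values in $[P]$, and let $Y$ be a string of
at least $\nu2^\nu\lg P$ bits. We can store both in $|Y|+L\lg P$ bits plus a small
amount, and return any word of $Y$, or the value of any key that has one, in
constant time.
\end{lemma}
\begin{proof}
We work in $\mathbb F_P$. Convert a prefix of $Y$ into $\nu2^\nu$ field elements
$\xi_j(u,v)$, indexed by $1\le j\le\nu$, $u\in[2^{\nu-j}]$ and $v\in[2^j]$, and
store the rest of $Y$ as it is. Let $z_0(u,0)$ be an unknown $c_u$ for $u<L$, and
$0$ otherwise. With $v'=v\bmod2^{j-1}$, define
\[
z_j(u,v)=z_{j-1}(u,v')+\omega^{v2^{\nu-j}}z_{j-1}(u+2^{\nu-j},v')+\xi_j(u,v).
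\]
We require $z_\nu(0,v)$ to be the value of $v$, for each of the $L$ keys $v$ that
have one. This is a square linear system in the $c_u$, whose determinant is a
polynomial in $\omega$ of degree less than $n^3<P$. If $\omega$ is a primitive
$2^\nu$-th root of unity in an extension field, the recurrence is the fast Fourier
transform, and the coefficient of $c_u$ in $z_\nu(0,v)$ is $\omega^{uv}$. The
determinant is then a nonzero Vandermonde determinant. So the polynomial is not
zero, and some $\omega\in\mathbb F_P$ makes the system solvable.

We store the $c_u$ and the $z_j(u,v)$ for $j\ge1$, which are $L+\nu2^\nu$ elements.
A value is one of these elements, and each $\xi_j(u,v)$ is computed from three of
them. The required power of $\omega$ is a product of $O(1/\epsilon)$ entries of a
small table. \qed
\end{proof}

\subsection{Storing the Multiplicities}

If $d\le D/\ell^2$, we apply Lemma~\ref{alias} to the items and the square, using
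$O(d\ell)=o(\sqrt n)$ bits. So assume that $d>D/\ell^2$.

\medskip\noindent
{\bf Digits.}
For an item of size $i$ and multiplicity $m$, let $R\ge0$ be least with
$2^Ri\ge D/2$. Write $m=\sum_{r\le R}2^rv_r$, where $v_r\in\{0,1\}$ for $r<R$. We
call $v_r$ a \emph{digit} of \emph{level} $r$ and \emph{weight} $w=2^ri$. The digits
with $r<R$ are \emph{bounded} and have $w<D/2$. The last one is \emph{unbounded} and
has $D/2\le w<2D$. A digit of value $v$ stands for $v$ \emph{units}, each made up of
$2^r$ columns or short classes and so of $w$ elements. We now name a short class by
its digit and its index within that digit. There are $O(D/2^r)$ digits of level
$r$. There are $O(D)$ units in all, as the unbounded digits have at most $2n/D$.

Let $\psi(w)=\lg(1+q^w)$ for bounded digits and $\psi(w)=-\lg(1-q^w)$ for unbounded
ones. Give a digit the cost $\psi(w)+wv/D$. The costs of the digits of an item add
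up to the cost of the item, because
$(1-q^i)^{-1}=(1-q^{2^Ri})^{-1}\prod_{r<R}(1+q^{2^ri})$.

\medskip\noindent
{\bf Blocks and bands.}
In this section let $g=\lceil\sqrt\ell\rceil$, $B=g^{24}$ and
$\Delta=\lceil B/\ell^5\rceil$. Fix a level $r$ with $2^rB\le D/\ell^7$, a kind of
item (columns or short classes) and a kind of digit. The corresponding digits have
consecutive sizes $i$. Cut them into \emph{blocks} of $B$ digits. Group these into
\emph{bands} of $\lfloor D/(\ell^72^rB)\rfloor$ consecutive blocks, the last band
possibly having fewer. The weights in a band differ by at most $D/\ell^7$, and
there are $O(\ell^8)$ bands in all. Only $\ell^{O(1)}$ digits lie in no block, and we
store them explicitly.

The \emph{count} $k$ of a block is the sum of its digits. There are $F_k$ possible
blocks of count $k$, where $F_k=\binom Bk$ or $\binom{B+k-1}k$ according to the kind
of digit. Let $w$ be the least weight in the block. Then
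$\pi_w(k)=F_k2^{-B\psi(w)-wk/D}$ is the distribution of a sum of $B$ independent
Bernoulli or geometric variables. Define the \emph{adjusted cost} of the block as
\[
B\psi(w)+wk/D=\lg F_k+\lg(1/\pi_w(k)).
\]
Since $|\psi'|=O(1/D)$, this exceeds the cost by at most $O(2^rB^2/D)$, which sums
to $O(B)$ on each level. So the adjusted costs total at most $\Lambda+O(B\ell)$.

The following code is a variant of those of P\u{a}tra\c{s}cu~\cite{Pat} and
Yu~\cite{Yu}.

\begin{lemma}\label{code}
A block of count $k\le B\ell^2$ can be encoded as a string of $M_k$ bits and a
\emph{spill} in $[K_k]$, where $K_k\le n^{O(1)}$ and
$M_k+\lg K_k\le\lg F_k+O(B\delta)$. Given $k$ and $j\in[k]$, we can find the digit
containing unit $j$, and the index of the unit in that digit, in constant time with
small tables.
\end{lemma}
\begin{proof}
We treat sequences of $g^h$ digits by induction on $h\le24$. For $h=0$ the count
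says everything. For $h>0$, split the sequence into $g$ parts and let $\mathbf k$
be the vector of their counts. There are at most $(B\ell^2+1)^g=n^{o(1)}$ vectors.
So for each of them we can tabulate all the parameters below, and also the part and
relative index of each unit.

Fix $\mathbf k$ and concatenate the strings of the parts. If the ranges of their
spills have product less than $2^{12\ell}$, combine the spills into one in mixed
radix. Otherwise combine consecutive spills into $m$ numbers whose sizes $s_j$,
rounded up to multiples of $\delta$, lie between $12\ell$ and $O(\ell)$. Apply
Lemma~\ref{chain} with $t_j=s_j+e_{j+1}-e_j+\delta$, choosing
$e_j\in[5\ell,5\ell+1)$ so that $t_1,\dots,t_{m-1}$ are integers. Append
$y_1,\dots,y_{m-1}$ to the string and keep $y_m$ as the spill. This loses
$O(g\delta)$ bits. We get a string of some length $M_{\mathbf k}$ and a spill of
range $K_{\mathbf k}\le2^{c\ell}$, for a constant $c$.

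Now merge all vectors with sum $k$. Let $S=\sum2^{M_{\mathbf k}}K_{\mathbf k}$ and
$M=\max(0,\lfloor\lg S\rfloor-(c+5)\ell)$. Bring each string to length $M$, either by
moving its excess bits into the spill or by padding it. Padding occurs only if
$M>0$, and then the padded vectors have total range at most
$n^{o(1)}2^{c\ell}\le\delta S2^{-M}$. So the new ranges sum to some
$K\le(1+\delta)S2^{-M}\le n^{O(1)}$. By Lemma~\ref{alias}, one spill in $[K]$ yields
both $\mathbf k$ and its spill.

The total loss is $O(g^h\delta)$. The spill of a part, or a word of its string, is
obtained from $O(1)$ words of the whole. As the depth is constant, so is the query
time. \qed
\end{proof}

In each band, let $\bar k$ be the rounded mean of $\pi_w$ for the first block. A
count $k$, or a block with that count, is \emph{typical} if $|k-\bar k|\le\Delta$.
The means within a band differ by $O(B/\ell^7)$. So for an atypical block the
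Chernoff bound gives
$\pi_w(k)\le2^{-\Omega(\Delta^2/B)}\le2^{-\Omega(\ell^2)}$.

If an atypical block has $k\le B\ell^2$, we store its code from Lemma~\ref{code}.
This leaves $\Omega(\ell^2)$ bits of its adjusted cost unused. If $k>B\ell^2$, the
digits are unbounded and the adjusted cost is at least $B\ell^2/2$, so we can store
the digits explicitly with $O(1)$ words each. In both cases the block can pay for
$O(1)$ further words.

The typical blocks of a band form runs separated by atypical ones. Applying
Lemma~\ref{alias} to the run lengths, we index the typical blocks by some set $[N]$
and find the block with a given index in constant time. This takes $O(1)$ words for
each atypical block and for the band.

\begin{lemma}\label{band}
The $N$ typical blocks of a band can be stored in the sum of their adjusted costs
plus a small number of bits. The count, the spill and any word of the string of a
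block with given index are available in constant time.
\end{lemma}
\begin{proof}
We split each block into a cell that gives its count, some residues modulo primes,
and a string of whole words.

\smallskip\noindent\emph{The count.}
The cell holds a number in $[Q]$, where $Q=2^{12\ell}$. Let $w_0$ be the point
nearest to $w$ on a grid of spacing at most $Dn^{-\epsilon}$ that spans the weights
of the band. List the typical counts as $k_1,k_2,\dots$ in increasing order of
$\pi_{w_0}$, and let
\[
\Phi_w(j)=(1-2B\delta)\,Q\sum_{i\le j}\bigl(\pi_w(k_i)+\delta\bigr).
\]
The $r$-th derivative of $\pi_w(k_i)$ with respect to $w/D$ is $O(B^r)\pi_w(k_i)$.
So we can compute in constant time an integer $\beta(j)$ within $Q\delta^2$ of
$\Phi_w(j)$, with $\beta(0)=0$. The count $k=k_j$ is represented by the interval
$[\beta(j-1),\beta(j))\subseteq[Q]$. Its length $G$ is positive and at least
$(1-2B\delta)Q\pi_w(k)$.

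To find $j$ from the cell, observe that $\beta(j)=(1\pm B^{-2})\Phi_{w_0}(j)$. By the
choice of order, $\Phi_{w_0}(j+1)\ge(1+1/B)\Phi_{w_0}(j)$. Hence $w_0$, the position
of the leading bit of the cell, and the next $2\lceil\lg B\rceil$ bits determine $j$
to within one, through a small table. We finish by evaluating $O(1)$ values of
$\beta$.

\smallskip\noindent\emph{The fractional length.}
Fix a power of two $\kappa=O(\ell)$ that is at least $12\ell$ and at least every
$\lg K_k$. Compute a multiple $\sigma$ of $\delta$ with
$0\le\sigma-\lg(K_k/G)\le2\delta$. Let $c$ be the integer with
$c\equiv M_k\pmod\kappa$ and $\sigma+c=4\kappa+f$, where $0\le f<\kappa$. Combine the
spill and $c$ bits of the string into a number $x<2^cK_k$. Store $x\bmod G$ as the
offset of the cell in its interval. What remains is $x_1=\lfloor x/G\rfloor$, a number
of size $4\kappa+f$.

Write $f=\sum_{j=1}^mf_j\kappa2^{-j}$ in binary, where
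$m=\lg(\kappa/\delta)=O(\ell)$. Remove further fields $x_2,\dots,x_m$ of $4\kappa$ bits
each from the string. For large $X$, the interval $[X-X^{0.525},X]$ contains a
prime~\cite{BHP}. So for $1\le j\le m$ and $b\in\{0,1\}$ we can fix a prime $P_{j,b}$
with
\[
\delta\le\lg P_{j,b}-(4\kappa+b\kappa2^{-j})\le2\delta .
\]
Apply Lemma~\ref{chain} with $e_1=2\kappa$ and
$e_{j+1}=2\kappa-f+\sum_{i\le j}f_i\kappa2^{-i}$. These are computed from $f$ by
masking, and $e_{m+1}=e_1$. We obtain residues $y_j\in[P_{j,f_j}]$.

\smallskip\noindent\emph{The whole words.}
The rest of the string consists of $\kappa$-bit words. For typical $k$ we have
$\lg F_k=\Theta(B)$, and $\lg F_k$ varies by $O(\Delta)$. So the remaining strings all
have lengths between $W$ and $W+O(\Delta)$, for some multiple $W=\Omega(B)$ of
$\kappa$. Concatenate the first $W$ bits of all $N$ strings into a string $Y$.

We store the cells in an array and everything else by Lemma~\ref{retr}. For each
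$(j,b)$, one instance with the prime $P_{j,b}$ holds $y_j$ for the blocks with
$f_j=b$, keyed by block index. One more instance, with a prime $P$ such that
$\kappa\le\lg P\le\kappa+\delta$, holds the words beyond the first $W$ bits, keyed by
block index and position. The instances need auxiliary strings of total length
$O(N\ell^3+N\Delta\ell)=o(NW)$, so we give them disjoint segments that cover $Y$. A
query reads the cell, learns $k$, $G$ and $f$, and then knows which keys to look up.

The space charged to a block is
\[
\lg Q+M_k+\lg K_k-\lg G+O(B\delta)\le\lg F_k+\lg(1/\pi_w(k))+O(B\delta).
\]
The $O(\ell)$ instances add a small amount. \qed
\end{proof}

\subsection{Implementing the Equivalence Query}

In a band with largest weight $L$, a \emph{place} is a range of $L$ labels. A typical
block gets $\bar k+\Delta$ places, and an atypical block stored by Lemma~\ref{code}
gets $k$. Place $j$ of a block holds unit $j$ if $j<k$, and is \emph{empty} otherwise.
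There are $O(D)$ places, which we number consecutively, and $O(D/\ell^5)$ of them are
empty. If a place holds a unit of weight $w$, its first $w$ labels go to the elements
of the unit. All other labels in places are spare, and go to the square as follows.

\begin{itemize}
\item In an empty place, the label at offset $o$ goes to long class $o\bmod d$. As
$L/d=O(\ell^2)$, each long class receives $O(D/\ell^3)$ such labels.
\item An occupied place has $t=L-w\le D/\ell^7$ spare labels. Fix $\ell^4$ disjoint
intervals of long classes, called \emph{windows}, each of length
$\lfloor d/\ell^4\rfloor\ge D/\ell^7$. Place number $u$ uses window $u\bmod\ell^4$.
For the spare label at offset $o\in[t]$, let $h$ be the highest bit position where
$o$ and $t$ differ. The label goes to class $o\bmod2^h$ of the window. Thus each
$1$ bit of $t$, in position $h$, gives one label to each of the first $2^h$ classes
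of the window. A long class receives at most $\ell$ labels from each of $O(D/\ell^4)$
places, so again $O(D/\ell^3)$ in all.
\end{itemize}

Since $d>D/\ell^2$, no long class receives more than $d$ spare labels. Moreover, the
number that class $j$ receives can change with $j$ only at the start of a window, at
a power of two past such a start, or at $L\bmod d$ for some band. So the long classes
split into $\ell^{O(1)}$ intervals on which this number is constant. If an interval
has $a$ classes, each lacking $v$ of its $d$ elements in the square, we give the
interval $av$ labels and deal them to its classes cyclically.

Finally, we apply Lemma~\ref{alias} with one entry for each of these intervals, each
explicitly stored digit, each atypical block stored by Lemma~\ref{code}, and the set
of typical blocks of each band. An entry carries $O(1)$ words of parameters and
pointers, including its first place number. Every element has received exactly one
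label, so the entries have total size $n$. Given a label, we find its entry. If the
entry consists of places, we find the block, place and offset by division, and the
count and unit by Lemmas~\ref{code} and~\ref{band}. In every case we obtain the name
of the class in constant time.

The entries for atypical blocks and their digits have been paid for, and there are
$\ell^{O(1)}$ others. So the space is $\Lambda$ plus a small number of bits. The tables
and primes, the search for $\omega$ and the linear systems all take polynomial time.
Replacing $\epsilon$ by $\epsilon/2$, we obtain

\begin{theorem}\label{wordram}
For every fixed $\epsilon>0$, every equivalence relation on $n$ elements can be
labeled from $[n]$ and stored in $\lg p(n)+O(n^\epsilon)$ bits, including all tables,
so that an equivalence query takes $O(1)$ worst case time on the word RAM. The
labeling and the structure can be computed deterministically in polynomial time.
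\end{theorem}

\section{Conclusions}
\label{concl}

Constant time equivalence queries need only a constant number of words beyond the
information theoretic minimum in the cell probe model, and only $O(n^\epsilon)$ bits
beyond it in the word RAM. Both structures rely on the freedom to choose the labels,
which lets the Durfee square absorb the labels that the blocks do not use. We have
made no attempt to reduce the constants, which are large.

Two gaps remain. First, we do not know whether the $O(\lg n)$ term in
Theorem~\ref{main} can be reduced to $O(1)$. Our codes also represent sequences of
multiplicities with the wrong total mass, and this alone wastes $\Omega(\lg n)$ bits.
Second, the decoder of Theorem~\ref{main} is only shown to exist, and we do not know
whether its bound can be attained in the word RAM with all tables counted. In
Theorem~\ref{wordram}, everything except the lookup tables fits in
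$\lg p(n)+\lg^{O(1)}n$ bits, so the tables are the first obstacle. It would also be
interesting to support unions of classes, as in~\cite{LMR}, within
$(1+o(1))\lg p(n)$ bits.

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon. Explicit expanders of every degree and size.
\emph{Combinatorica} 41 (2021).

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz. The difference between consecutive
primes, II. \emph{Proc. London Math. Soc.} 83 (2001).

\bibitem{DPT} Y. Dodis, M. P\u{a}tra\c{s}cu and M. Thorup. Changing base without
losing space. STOC 2010.

\bibitem{ELMRC} H. El-Zein, M. Lewenstein, J. I. Munro, V. Raman and T. M. Chan. On
the succinct representation of equivalence classes. \emph{Algorithmica} 78 (2017).

\bibitem{FW} M. L. Fredman and D. E. Willard. Surpassing the information theoretic
bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47 (1993).

\bibitem{Fri} B. Fristedt. The structure of random partitions of large integers.
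\emph{Trans. Amer. Math. Soc.} 337 (1993).

\bibitem{HR} G. H. Hardy and S. Ramanujan. Asymptotic formulae in combinatory
analysis. \emph{Proc. London Math. Soc.} 17 (1918).

\bibitem{HLYZZ} Y. Hu, J. Liang, H. Yu, J. Zhang and R. Zhou. Optimal static
dictionary with worst-case constant query time. STOC 2025. arXiv:2412.10655.

\bibitem{LSWZ} H.-P. Lehmann, P. Sanders, S. Walzer and J. Ziegler. Combined search
and encoding for seeds, with an application to minimal perfect hashing.
arXiv:2502.05613.

\bibitem{LMR} M. Lewenstein, J. I. Munro and V. Raman. Succinct data structures for
representing equivalence classes. ISAAC 2013. arXiv:1306.4287.

\bibitem{New} I. Newman. Private vs.\ common random bits in communication complexity.
\emph{Inf. Process. Lett.} 39 (1991).

\bibitem{Pat} M. P\u{a}tra\c{s}cu. Succincter. FOCS 2008.

\bibitem{PV} M. P\u{a}tra\c{s}cu and E. Viola. Cell-probe lower bounds for succinct
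partial sums. SODA 2010.

\bibitem{Wal} A. J. Walker. An efficient method for generating discrete random
variables with general distributions. \emph{ACM Trans. Math. Softw.} 3 (1977).

\bibitem{Yu} H. Yu. Nearly optimal static Las Vegas succinct dictionary. STOC 2020.

\end{thebibliography}
\end{document}
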